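\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\ncS}{\mathrm{ncS}}
\newcommand{\Kf}{K_{\mathrm{fin}}}
\newcommand{\Lf}{L_{\mathrm{fin}}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\mdf}{mid}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

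\title[Quantitative noncommutative duality]{Quantitative Duality for Real and Complex Noncommutative Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46A55, 47L07, 41A17; Secondary 46L07, 46L52, 47L25}

\begin{document}

\begin{abstract}
We prove sharp quantitative forms of the two representation theorems of noncommutative (nc) convexity, due to Blecher and McClure in the real case and to Davidson and Kennedy in the complex case. A graded function on the matrix state space of an operator system $V$ which is continuous at level two, and respects compressions up to $\epsilon$, is at distance at most $2\epsilon$ from $V$. The constant $2$ is optimal. The maximal $C^*$-algebra of $V$ consists of the uniformly norm continuous nc functions on the finite levels. The distance from such a function to the nc polynomials of degree at most $n$ equals the supremum of the norms of its $(n+1)$st Fourier coefficients along ellipses. This formula yields Jackson inequalities with best constants, a converse theorem, and a Whitney inequality, all independent of $V$.
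\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the continuous functions on a compact convex set. Kadison's representation theorem identifies the affine ones with the elements of a function system, and the Stone--Weierstrass theorem says that all the others are limits of polynomials in the affine ones. Quantitative versions of these statements, such as the inequalities of Whitney and Jackson, deteriorate as the dimension grows. For example, the entropy function on a simplex with $N$ vertices preserves midpoints up to an error of $\log 2$. Yet it vanishes at the vertices and equals $\log N$ at the center, so its distance from the affine functions is at least $\frac12 \log N$. See \cite{BK} for much more on this phenomenon.

Both theorems have noncommutative (nc) counterparts. Let $V$ be a closed operator system with nc state space $K$. The first counterpart says that evaluation identifies $V$ with the space $A(K)$ of continuous nc affine functions. It is the basis of the categorical duality between operator systems and compact nc convex sets. The second says that $C(K) = C^*(A(K))$ is the maximal $C^*$-algebra of $V$, and consists of the bounded nc functions which are point-strong continuous at all levels, including the infinite ones. Over $\bC$ these are Theorems 3.2.3 and 4.3.3 of Davidson and Kennedy \cite{DK}, building on Webster and Winkler \cite{WW} and on Takesaki and Bichteler \cite{Tak,Bic}. Over $\bR$ they are Theorems 4.2 and 7.7 of Blecher and McClure \cite{BMc}. Neither theorem gives an estimate for a function which satisfies the hypotheses only approximately, and the second does not say what degree of polynomial is needed for a given accuracy.

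We show that in the nc setting such estimates hold with universal constants, and we find the best ones. The results hold over both fields and for every $V$.

1)\ The duality is stable. If $f$ is any graded function on the finite levels of $K$ which is continuous on $K_2$, then
\[ \dist(f,V) \leq 2 \sup_{x,\beta} \| f(\beta^* x \beta) - \beta^* f(x) \beta \| , \]
where $\beta$ runs over isometries (Theorem \ref{stable}). No algebraic identity is assumed to hold exactly. The constant is optimal, and over $\bR$ so is the level. When the right side is zero we recover \cite[Theorem 4.2]{BMc}, without using complexification.

2)\ Membership of $C(K)$ can be tested on the finite levels in the norm topology. A nc function given only there extends to an element of $C(K)$ exactly when it is uniformly continuous, and its distance to $C(K)$ is always half its oscillation (Theorem \ref{finite}). If the infinite levels are kept, the hypothesis in \cite[Theorem 7.7]{BMc} can be weakened to norm-to-weak continuity on unitary orbits (Theorem \ref{infinite}).

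3)\ Our main result connects the two representation theorems by an exact formula in each degree. Let $E_n(f)$ be the distance from $f \in C(K)$ to the span of the products of at most $n$ elements of $V$. Then
\begin{equation}\label{intro}
E_n(f) = \sup_\gamma \Big\| \frac{1}{2\pi} \int_0^{2\pi} f(\gamma(t)) \, e^{-i(n+1)t} \, dt \Big\| ,
\end{equation}
where $\gamma(t) = a + b \cos t + c \sin t$ runs over the ellipses in the finite levels of $K$ (Theorem \ref{main}).

4)\ Formula \eqref{intro} reduces approximation on $K$ to Fourier analysis in one variable. For instance, if $f$ has modulus of continuity $\omega_f$ and Lipschitz constant $L_f$ for the completely bounded norm, then
\[ E_n(f) \leq \frac12 \, \omega_f \Big( 2 \sin \frac{\pi}{2n+2} \Big), \qquad E_n(f) \leq \frac{L_f}{n+1} . \]
For each $n$ all the constants here are optimal, including the argument of $\omega_f$. We also characterize the functions with $E_n(f) = O(n^{-\alpha})$, and show that Whitney's inequality holds on every compact nc convex set with the constant of the planar disc.

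Apart from \cite{BMc,DK}, the closest earlier work that we know is Hadwin's. His asymptotic double commutant theorem \cite{H78} describes a $C^*$-algebra of operators on a complex Hilbert space by means of almost commuting operators, and \cite{H92} adds a distance estimate with constant $29$. For the related functional calculus on an infinite dimensional Hilbert space see \cite{HKM}. Item 2) is near to these results in the complex case, as we explain at the end of Section \ref{SecFun}. They concern the whole $C^*$-algebra however, and do not involve the degree. For \emph{holomorphic} nc functions on the row ball, uniform continuity is known to be equivalent to uniform approximability by free polynomials \cite{SSS}. Our functions respect only unitary equivalence, and need not have power series. In one variable, Aleksandrov and Peller \cite{AP} use classical approximation theory to obtain operator H\"older estimates, and our converse theorem follows that pattern.

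Several of our tools are borrowed. Tridiagonalizing generators by a word length filtration, and commuting them with the resulting number operator, is familiar from quantum metric spaces \cite{OR,KuW}. Exchanging two vectors by a slow rotation is Berg's technique \cite{Berg}. Expressing a distance through corners of operator matrices goes back to Arveson's formula for nest algebras \cite{Arv}. To our knowledge the results in 1), 3) and 4) are new over both fields.

The paper is arranged as follows. Section \ref{SecPre} fixes notation and records two elementary lemmas. Section \ref{SecStable} treats stability of the duality. In Section \ref{SecJac} we construct ellipses from block tridiagonal points. These are used in Section \ref{SecFun} to describe $C(K)$ and to extend the duality to nonaffine maps, and in Section \ref{SecDist} to prove \eqref{intro} and its consequences.

\section{Preliminaries}\label{SecPre}

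\subsection{Noncommutative convex sets and functions}

We refer to \cite{DK,BMc} for background. The scalar field $\bF$ is $\bR$ or $\bC$, and $M_m = M_m(\bF)$. Over $\bR$ the adjoint is the transpose, and unitary means orthogonal. Unital completely positive (ucp) maps are selfadjoint and completely contractive. A \emph{subsystem} is a unital selfadjoint subspace.

Throughout, $V$ is a closed operator system over $\bF$ and $K = \ncS(V)$. Thus $K_m = \mathrm{UCP}(V,M_m)$ for cardinals $m \leq \kappa$, where $\kappa$ is infinite and $V$ has a dense subset of cardinality at most $\kappa$. Every compact nc convex set has this form, by \cite[Theorem 3.2.2]{DK} and \cite[Theorem 4.1]{BMc}. We write $\Kf$ for the union of the finite levels. Each of these is compact in the weak* topology.

A function $f$ on a set $X \subseteq K$ is \emph{graded} if $f(X \cap K_m) \subseteq M_m$ for all $m$. We put $\|f\|_X = \sup_{x \in X} \|f(x)\|$, which may be infinite. By a \emph{nc subset} of $\Kf$ we mean a nonempty subset closed under finite direct sums and unitary conjugation. A \emph{nc function} on it is a graded function with
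\[ f(x \oplus y) = f(x) \oplus f(y), \qquad f(U x U^*) = U f(x) U^* \]
for unitaries $U$. A nc function on all of $K$ is required to respect infinite direct sums as well. By equivariance, a nc function may be evaluated at points acting on abstract Hilbert spaces of the allowed dimensions.

\subsection{Polynomials}

We identify $v \in V$ with the function $x \mapsto x(v)$. A \emph{polynomial} is a linear combination of products of such functions. For a subsystem $S$ let $P_n(S)$ be the span of the products of at most $n$ elements of $S$, with $P_0(S) = \bF 1$. Put $P_n = P_n(V)$, and for a graded function $f$ on $\Kf$ put
\[ E_n(f) = \inf \{ \| f - p \|_{\Kf} : p \in P_n \} . \]
In particular $E_1(f) = \dist(f,V)$.

A polynomial expression can be evaluated at any ucp map $x : V \to B(H)$. We write $x_N$ for the compression of $x$ to a subspace $N$.

\begin{lemma}\label{compress}
Given such an $x$, a polynomial expression $p$, and $\xi \in H$, there is a finite dimensional subspace $N_0$ containing $\xi$ such that $p(x_N)\xi = p(x) \xi$ for every finite dimensional $N \supseteq N_0$.
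\end{lemma}

\begin{proof}
Take the span of $\xi$ and the vectors $x(v_j) \cdots x(v_k) \xi$, where $v_1 \cdots v_k$ is a monomial of $p$ and $1 \leq j \leq k$.
\end{proof}

Hence $\|p(x)\| \leq \|p\|_{\Kf}$. This gives the following known facts about the uniform closure $C(K)$ of the polynomials on $K$ (see \cite[Section 7]{BMc}). Its norm is $\| \cdot \|_{\Kf}$. Every ucp map $x : V \to B(H)$ extends to a representation $f \mapsto f(x)$ of $C(K)$, and every unital representation arises in this way. That is, $C(K) = C^*_{\max}(V)$. Elements of $C(K)$ are continuous on each finite level.

\subsection{Elementary functionals}

An \emph{elementary functional} on the graded functions on $X \subseteq \Kf$ is one of the form
\begin{equation}\label{elem}
\varphi(g) = \sum_{l=1}^r \lambda_l \ip{g(z_l) \xi_l}{\eta_l} ,
\end{equation}
where the points $z_l \in X$ need not be distinct, the $\xi_l, \eta_l$ are unit vectors, $\lambda_l \geq 0$, and $\sum_l \lambda_l = 1$.

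\begin{lemma}\label{HB}
Let $\cN$ be a finite dimensional space of graded functions on a nonempty set $X \subseteq \Kf$. Let $f$ be a graded function on $X$, and let $0 \leq M < \infty$. If $|\varphi(f)| \leq M$ for every elementary functional $\varphi$ which annihilates $\cN$, then $\|f - p\|_X \leq M$ for some $p \in \cN$.
\end{lemma}

\begin{proof}
For finite $Y \subseteq X$, the graded functions on $Y$ form a finite $\ell^\infty$-sum of matrix algebras. By the singular value decomposition, every norm one functional on this space is elementary. So by the Hahn--Banach theorem the closed set $\cN_Y = \{ p \in \cN : \|f - p\|_Y \leq M \}$ is nonempty. As $\cN$ is finite dimensional, $\| \cdot \|_{Y_0}$ is a norm on $\cN$ for some finite $Y_0$. The sets $\cN_Y$ with $Y \supseteq Y_0$ are compact and directed downward, so they have a common point.
\end{proof}

\section{Stable Categorical Duality}\label{SecStable}

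For a graded function $f$ on $\Kf$ we measure the failure to be affine in two ways:
\[ \dft(f) = \sup_{x,\beta} \| f(\beta^* x \beta) - \beta^* f(x) \beta \|, \qquad
\mdf(f) = \sup_{x,y} \Big\| f \Big( \frac{x+y}{2} \Big) - \frac{f(x) + f(y)}{2} \Big\| . \]
Here $x,y \in K_m$ with $m$ finite, and $\beta \in M_{m,k}$ is an isometry.

\begin{theorem}\label{stable}
Let $f$ be a graded function on $\Kf$ whose restriction to $K_2$ is continuous. Then
\[ \tfrac12 \dft(f) \leq \dist(f,V) \leq 2 \dft(f) . \]
If $f$ is also a nc function, then $\dist(f,V) \leq \dft(f) \leq \mdf(f)$.
\end{theorem}

\begin{proof}
For $v \in V$ we have $\dft(f) = \dft(f - v) \leq 2 \|f - v\|_{\Kf}$, which gives the first inequality.

Suppose that $\epsilon = \dft(f)$ is finite, and fix $\delta > 0$. For each finite dimensional subsystem $S$, consider the pairs $(y,y') \in K_2 \times K_2$ which agree on $S$ and satisfy $\|f(y) - f(y')\| \geq 2\delta$. These compact sets are directed downward and have empty intersection. So one of them is empty, and we fix the corresponding $S$.

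Claim: if $x \in \Kf$ and $\xi,\eta$ are unit vectors with $\ip{x(v)\xi}{\eta} = 0$ for all $v \in S$, then $|\ip{f(x)\xi}{\eta}| \leq \epsilon + \delta$. Indeed $\xi \perp \eta$ since $1 \in S$, so the two-column matrices $\beta_\pm = [\, \xi \;\; {\pm\eta} \,]$ are isometries. Since $S$ is selfadjoint, $\beta_\pm^* x(v) \beta_\pm$ is diagonal for $v \in S$. Thus the two points $\beta_\pm^* x \beta_\pm \in K_2$ agree on $S$, and so
\[ \| \beta_+^* f(x) \beta_+ - \beta_-^* f(x) \beta_- \| \leq 2 \epsilon + 2\delta . \]
The $(2,1)$ entry of this difference is $2 \ip{f(x)\xi}{\eta}$, which proves the Claim.

Now let $\varphi$ be as in \eqref{elem}, and suppose that it annihilates $S$. Let $x = z_1 \oplus \cdots \oplus z_r$, with coordinate isometries $\iota_l$. For each choice of signs $s \in \{-1,1\}^r$ define unit vectors
\[ \xi^s = \sum_l s_l \sqrt{\lambda_l} \, \iota_l \xi_l, \qquad \eta^s = \sum_l s_l \sqrt{\lambda_l} \, \iota_l \eta_l . \]
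For $v \in S$ we have $\ip{x(v) \xi^s}{\eta^s} = \varphi(v) = 0$. By the Claim, $|\ip{f(x) \xi^s}{\eta^s}| \leq \epsilon + \delta$. Averaging over $s$ removes the cross terms and gives
\[ \Big| \sum_l \lambda_l \ip{\iota_l^* f(x) \iota_l \, \xi_l}{\eta_l} \Big| \leq \epsilon + \delta . \]
Since $\| \iota_l^* f(x) \iota_l - f(z_l) \| \leq \epsilon$, we get $|\varphi(f)| \leq 2\epsilon + \delta$. If $f$ is a nc function then $\iota_l^* f(x) \iota_l = f(z_l)$, and we get $|\varphi(f)| \leq \epsilon + \delta$. Both upper bounds for $\dist(f,V)$ follow from Lemma \ref{HB}, on letting $\delta \to 0$.

Finally, let $f$ be a nc function and $\beta$ an isometry. Put $U = 2 \beta \beta^* - 1$ and $y = \frac12 (x + UxU)$. The range of $\beta$ reduces $y$, so $\beta^* f(y) \beta = f(\beta^* y \beta) = f(\beta^* x \beta)$. The compression of $\frac12 (f(x) + U f(x) U)$ by $\beta$ is $\beta^* f(x) \beta$. Hence $\dft(f) \leq \mdf(f)$.
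\end{proof}

A nc affine function on $K$ is determined by its finite levels. So the case $\dft(f) = 0$ says that the canonical complete order embedding $V \to A(K)$ is onto, which is \cite[Theorem 4.2]{BMc}. The bound $\dist(f,V) \leq \mdf(f)$ shows that the entropy example has no nc analogue.

\begin{example}\label{shift}
Let $z$ be the bilateral shift $e_j \mapsto e_{j+1}$ on $\ell^2(\bZ;\bF)$, and let $V = \mathrm{span} \{1,z,z^*\}$. A point $x \in K$ is determined by the contraction $T = x(z)$. For $k \geq 1$ put $f_k(x) = T^k$. At the identity map of $V$, the $(e_k,e_0)$ matrix entry is $1$ for $f_k$ and $0$ for each element of $P_{k-1}$. Hence
\begin{equation}\label{fk}
E_{k-1}(f_k) = \|f_k\| = 1 .
\end{equation}
Also $\mdf(f_2) = \sup \frac14 \| (T - T')^2 \| \leq 1$. So the last two inequalities of Theorem \ref{stable} are equalities for $f_2$.

The constant $2$ is optimal too. Take $\bF = \bC$, and let $g$ equal $2 f_2$ on $K_1$ and $f_2$ on the higher levels. If $\xi$ is a unit vector and $\lambda = \ip{T\xi}{\xi}$, then
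\[ | \ip{T^2 \xi}{\xi} - \lambda^2 | = | \ip{T\xi - \lambda \xi}{T^* \xi - \bar\lambda \xi} | \leq 1 - |\lambda|^2 . \]
Thus $| \ip{T^2\xi}{\xi} - 2 \lambda^2 | \leq 1$. Together with $\dft(f_2) = 1$ this gives $\dft(g) \leq 1$. On the circle $T = e^{it}$ in $K_1$ we have $g = 2 e^{2it}$, while the affine functions are trigonometric polynomials of degree at most one. Taking the alternating sum of the values at $t = 0, \frac{\pi}{2}, \pi, \frac{3\pi}{2}$ shows that $\dist(g,V) \geq 2$.

For a real example, regard this complex $K$ as a real compact nc convex set as in \cite[Section 2.4]{BMc}, and take the entrywise real part of $g$. Its defect is at most $1$, and the same alternating sum applies to $2 \cos 2t$.
\end{example}

\begin{example}\label{leveltwo}
Over $\bR$, continuity on $K_1$ would not suffice in Theorem \ref{stable}. Let $V$ consist of the sequences $v = (\lambda + i t_k)_k$ with $\lambda \in \bR$ and $(t_k) \in c_0(\bR)$, inside $\ell^\infty(\bC)$ viewed as a real $C^*$-algebra. States vanish on antisymmetric elements, so $K_1$ is a point. The series $f(x) = \sum_k x(i e_k)$ converges for $x \in \Kf$, because the matrix entries of $x$ give bounded functionals on $c_0$. Clearly $f$ is a nc function with $\dft(f) = 0$. Let $J \in M_2(\bR)$ be the rotation by $\pi/2$, and define $x_k \in K_2$ by $x_k(v) = \lambda + t_k J$. Then $f(x_k) = J$, while $x_k(v) \to \lambda$. So $\dist(f,V) \geq 1$.
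\end{example}

\section{Jacobi Decompositions and Ellipses}\label{SecJac}

Let $S \subseteq V$ be a subsystem, let $x : V \to B(H)$ be ucp, and let $k \geq 1$. A \emph{Jacobi decomposition of length $k$} for $x$ over $S$ is a family of mutually orthogonal projections $Q_0, \dots, Q_k$, some possibly zero, with sum $1$ and with
\[ Q_j \, x(v) \, Q_l = 0, \qquad v \in S, \; |j - l| > 1 . \]

\begin{lemma}\label{jacobi}
Suppose that $\xi,\eta \in H$ and $\ip{p(x)\xi}{\eta} = 0$ for all $p \in P_{k-1}(S)$. Then $x$ has a Jacobi decomposition of length $k$ over $S$ with $Q_0 \xi = \xi$ and $Q_k \eta = \eta$.
\end{lemma}

\begin{proof}
For $0 \leq j < k$ let $H_j$ be the closure of $\{ p(x) \xi : p \in P_j(S) \}$. Put $H_{-1} = 0$ and $H_k = H$, and let $Q_j$ project onto $H_j \ominus H_{j-1}$. Then $\xi \in H_0$ and $\eta \perp H_{k-1}$. For $v \in S$ and $l < k$ we have $x(v) H_l \subseteq H_{l+1}$, so that $Q_j x(v) Q_l = 0$ if $j > l+1$. The case $l > j+1$ follows by taking adjoints, since $S$ is selfadjoint.
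\end{proof}

\begin{prop}\label{corner}
Let $f$ be a nc function on a nc subset $X \subseteq \Kf$, let $S$ be a finite dimensional subsystem, and let $M < \infty$. Suppose that $\| Q_k f(x) Q_0 \| \leq M$ for all $x \in X$ and all Jacobi decompositions of length $k$ for $x$ over $S$. Then $\| f - p \|_X \leq M$ for some $p \in P_{k-1}(S)$.
\end{prop}

\begin{proof}
Let $\varphi$ as in \eqref{elem} annihilate $P_{k-1}(S)$. Put $x = \bigoplus z_l \in X$, and consider the unit vectors $\xi = \bigoplus \sqrt{\lambda_l} \, \xi_l$ and $\eta = \bigoplus \sqrt{\lambda_l} \, \eta_l$. Then $\varphi(g) = \ip{g(x)\xi}{\eta}$ for every nc function $g$. Lemma \ref{jacobi} gives a Jacobi decomposition with $\varphi(f) = \ip{Q_k f(x) Q_0 \xi}{\eta}$. So $|\varphi(f)| \leq M$, and Lemma \ref{HB} applies.
\end{proof}

A curve of the form $g(t) = a + b \cos t + c \sin t$ in a normed space will be called an \emph{ellipse}; it may be degenerate. It satisfies
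\[ g(t+h) - g(t-h) = \sin h \, \big( g(t + \tfrac{\pi}{2}) - g(t - \tfrac{\pi}{2}) \big), \]
and therefore
\begin{equation}\label{speed}
\| g(t + h) - g(t) \| \leq 2 \, |\sin (h/2)| \, \sup_s \|g(s)\| .
\end{equation}
An \emph{ellipse in $\Kf$} is an ellipse in $CB(V,M_m)$, for some finite $m$, with all its values in $K_m$.

For a continuous $2\pi$-periodic matrix valued function $g$ we write
\[ \widehat{g}(k) = \frac{1}{2\pi} \int_0^{2\pi} g(t) e^{-ikt} \, dt, \qquad \Delta_h g(t) = g(t+h) - g(t) . \]
Note that $\widehat{g}(k)$ is a complex matrix even if $\bF = \bR$. The $k$th Fourier coefficient of $\Delta_h^r g$ is $(e^{ikh} - 1)^r \, \widehat{g}(k)$, so
\begin{equation}\label{fourier}
|2 \sin (kh/2)|^r \, \| \widehat{g}(k) \| \leq \sup_t \| \Delta_h^r g(t) \| .
\end{equation}

\begin{lemma}\label{rotate}
Let $x \in \Kf$ have a Jacobi decomposition $Q_0, \dots, Q_k$ over $S$. There is a $2\pi$-periodic curve $\gamma$ in the unitary orbit of $x \oplus x$ such that:
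\begin{enumerate}
\item[{\rm (1)}] The curve $t \mapsto \gamma(t)|_S$ is an ellipse.
\item[{\rm (2)}] If $f$ is a nc function on a nc subset containing $x$, then $f \circ \gamma$ is a trigonometric polynomial and $\| Q_k f(x) Q_0 \| \leq \| \widehat{f \circ \gamma}(k) \|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D = \sum_j j Q_j$, and
\[ R_t = \begin{bmatrix} \cos tD & - \sin tD \\ \sin tD & \cos tD \end{bmatrix}, \qquad
w = \frac{1}{\sqrt 2} \begin{bmatrix} 1 & 1 \\ -i & i \end{bmatrix} . \]
Then $R_t$ is a unitary with entries in $\bF$, and we define $\gamma(t) = R_t (x \oplus x) R_t^*$. The complex unitary $w$ commutes with every $a \oplus a$, and $w^* R_t w = e^{itD} \oplus e^{-itD}$. Hence
\[ w^* R_t (a \oplus a) R_t^* w = \Big( \sum_{j,l} e^{i(j-l)t} Q_j a Q_l \Big) \oplus \Big( \sum_{j,l} e^{-i(j-l)t} Q_j a Q_l \Big) . \]
For $a = x(v)$ with $v \in S$, only the frequencies $0, \pm 1$ occur. This is (1). For $a = f(x)$ the left side is $w^* f(\gamma(t)) w$, and the $k$th Fourier coefficient of the first summand is $Q_k f(x) Q_0$. This gives (2).
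\end{proof}

\section{Noncommutative Functions}\label{SecFun}

\subsection{The finite levels}

Let $f$ be a nc function on a nc subset $X \subseteq \Kf$. Its \emph{oscillation} is
\[ \osc(f) = \inf_{S,\delta} \, \sup \{ \|f(x) - f(y)\| : m \in \bN, \; x,y \in X \cap K_m, \; \| (x - y)|_S \| \leq \delta \} , \]
where $S$ runs over finite dimensional subsystems and $\delta > 0$. We define $\osc_u(f)$ in the same way, using only unitarily equivalent pairs $x,y$. We call $f$ \emph{uniformly continuous} if $\osc(f) = 0$. If $V$ is finite dimensional, so that points are tuples of matrices, this is uniform continuity in the operator norm with a modulus independent of the matrix size.

\begin{theorem}\label{finite}
For every nc function $f$ on a nc subset $X \subseteq \Kf$,
\[ \inf_{g \in C(K)} \| f - g \|_X = \tfrac12 \osc(f) = \tfrac12 \osc_u(f) . \]
Moreover $f$ extends to an element of $C(K)$ if and only if it is uniformly continuous. In particular, restriction identifies $C^*_{\max}(V)$ with the algebra of uniformly continuous nc functions on $\Kf$.
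\end{theorem}

\begin{proof}
Polynomials are uniformly continuous, so $\osc_u(f) \leq \osc(f) \leq 2 \|f - g\|_X$ for every polynomial $g$, and hence for every $g \in C(K)$.

Conversely, suppose that $\osc_u(f) < M < \infty$. Choose $S$ and $\delta$ for which the supremum defining $\osc_u(f)$ is at most $M$, and choose $k \geq \pi/\delta$. Let $x \in X$ have a Jacobi decomposition of length $k$ over $S$, and take $\gamma$ from Lemma \ref{rotate}. The points $\gamma(t)$ lie in $X$ and are unitarily equivalent. By \eqref{speed}, $\| (\gamma(t + \pi/k) - \gamma(t))|_S \| \leq \delta$. So \eqref{fourier}, with $r = 1$ and $h = \pi/k$, gives
\[ \| Q_k f(x) Q_0 \| \leq \| \widehat{f \circ \gamma}(k) \| \leq M/2 . \]
By Proposition \ref{corner}, $f$ is within $M/2$ of a polynomial on $X$. This proves the formula.

Restriction to $X$ is a $*$-homomorphism from $C(K)$ into the $C^*$-algebra of bounded graded functions on $X$. Its range is therefore closed, and it is injective if $X = \Kf$. The remaining assertions follow.
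\end{proof}

Since $X$ need not be convex, we obtain a form of Takesaki--Bichteler duality which uses only finite dimensional representations.

\begin{cor}
Let $A$ be a unital residually finite dimensional $C^*$-algebra, real or complex, and let $X$ be the set of its unital matrix representations. Evaluation is a $*$-isomorphism of $A$ onto the uniformly continuous nc functions on $X$.
\end{cor}

\begin{proof}
Take $V = A$. Evaluation on $X$ is an isometric $*$-homomorphism by hypothesis. On $X$ every polynomial agrees with an element of $A$, hence so does every element of $C(K)$. Now apply Theorem \ref{finite}.
\end{proof}

The duality also extends to nonaffine maps. Let $L = \ncS(W)$ for a second closed operator system $W$. Call a level preserving map $\theta : \Kf \to \Lf$ a \emph{uniformly continuous nc map} if $x \mapsto \theta(x)(w)$ is a uniformly continuous nc function for each $w \in W$.

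\begin{cor}
The relation $\pi(g)(x) = g(\theta(x))$ is a bijection between the uniformly continuous nc maps $\theta : \Kf \to \Lf$ and the unital $*$-homomorphisms $\pi : C^*_{\max}(W) \to C^*_{\max}(V)$. The map $\theta$ is nc affine if and only if $\pi(W) \subseteq V$.
\end{cor}

\begin{proof}
Given $\theta$, Theorem \ref{finite} shows that $x \mapsto \theta(x)(w)$ defines an element $\Phi(w)$ of $C(K)$. The map $\Phi : W \to C(K)$ is ucp, since its composition with each member of a separating family of representations is ucp. So it extends to a $*$-homomorphism $\pi$. The stated relation holds for $g \in W$, and hence for all $g$. Conversely, $\pi$ determines a uniformly continuous nc map by $\theta(x)(w) = \pi(w)(x)$, and the two constructions are mutually inverse. For the last assertion apply Theorem \ref{stable} to each $\pi(w)$.
\end{proof}

\begin{example}
Boundedness and continuity on each finite level cannot replace uniform continuity in Theorem \ref{finite}. (For a holomorphic example of this kind see \cite[Proposition 7.2]{HRS}.) Take $V$ from Example \ref{shift}, and let $y_m \in K_m$ be the compression to $\mathrm{span}\{e_1, \dots, e_m\}$. Evaluation at $y_m$ maps $C(K)$ onto $M_m$. Let $I_m$ be the ideal of elements of $C(K)$ vanishing on all levels below $m$, so that $I_1 = C(K)$. For $m \geq 2$ the algebra $M_{m-1}$ satisfies a polynomial identity which $M_m$ does not, by the Amitsur--Levitzki theorem. So evaluation at $y_m$ is nonzero on $I_m$, and hence maps $I_m$ onto the simple algebra $M_m$.

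We may thus choose selfadjoint $g_m \in I_m$ inductively with $(g_1 + \dots + g_m)(y_m) = (-1)^m 1$. The sum $g = \sum g_m$ is finite on each level. So $f = \sin(\pi g/2)$ is a bounded nc function on $\Kf$, continuous on each level, and $f(y_m) = (-1)^m 1$. For a polynomial $p$, the sequence $\ip{p(y_m) e_1}{e_1}$ is eventually constant. Hence $f$ is at distance $1$ from $C(K)$.
\end{example}

\subsection{The infinite levels}

A point-strong continuous nc function clearly satisfies the hypothesis of the next result. The result therefore contains the difficult direction of the description of $C(K)$ in \cite[Theorem 7.7]{BMc} and \cite[Theorem 4.3.3]{DK}.

\begin{theorem}\label{infinite}
Let $f$ be a nc function on $K$. Suppose that $f(U_\alpha^* x U_\alpha) \to f(x)$ in the weak operator topology whenever $x \in K_\kappa$ and $(U_\alpha)$ is a net of unitaries with $\| U_\alpha^* x(v) U_\alpha - x(v) \| \to 0$ for all $v \in V$. Then $f \in C(K)$.
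\end{theorem}

\begin{proof}
Note that $f$ is bounded, since it respects countable direct sums.

First let $\bF = \bC$. By the GNS construction, each state $\mu$ of $C(K)$ has the form $g \mapsto \ip{g(x)\xi}{\xi}$ with $x \in K$. Put $\tilde f(\mu) = \ip{f(x)\xi}{\xi}$. This is well defined, because the cyclic subspace of $\xi$ reduces $x$ and the GNS representation is unique. Taking direct sums shows that $\tilde f$ is affine. It suffices to prove that $\tilde f$ is weak* continuous. For then Kadison's theorem gives $g \in C(K)$ with $\ip{f(x)\xi}{\xi} = \ip{g(x)\xi}{\xi}$ for all $x$ and $\xi$, so that $f = g$. (This is the usual reduction in Takesaki--Bichteler duality.)

Suppose that $\tilde f$ is discontinuous at $\mu$. Fix a dense subset of $V$ of cardinality at most $\kappa$. Consider the directed set of pairs $\alpha = (S,k)$, where $S$ is the subsystem generated by a finite part of this subset and $k \in \bN$. It has cardinality at most $\kappa$. There is an $\epsilon > 0$ such that for each $\alpha$ some state $\mu_\alpha$ satisfies
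\[ | \tilde f(\mu_\alpha) - \tilde f(\mu) | \geq \epsilon, \qquad \| (\mu_\alpha - \mu)|_{P_{k-1}(S)} \| \leq 1/k . \]
By the Hahn--Banach theorem and the Jordan decomposition, there are positive functionals $\sigma_\alpha, \tau_\alpha$ on $C(K)$, of norm at most $1/k$, with $\mu + \sigma_\alpha = \mu_\alpha + \tau_\alpha$ on $P_{k-1}(S)$.

Take the direct sum of the GNS representations of $\mu$ and of all the $\mu_\alpha, \sigma_\alpha, \tau_\alpha$, and add a further summand if necessary to obtain a point $x \in K_\kappa$. Let $\xi, \xi_\alpha, s_\alpha, t_\alpha$ be the respective cyclic vectors. They lie in mutually orthogonal reducing subspaces. With $a_\alpha = \xi + s_\alpha$ and $b_\alpha = \xi_\alpha + t_\alpha$, we have for $p \in P_{k-1}(S)$ that
\[ \ip{p(x)(a_\alpha + b_\alpha)}{a_\alpha - b_\alpha} = (\mu + \sigma_\alpha)(p) - (\mu_\alpha + \tau_\alpha)(p) = 0 . \]
Apply Lemma \ref{jacobi}, and put $D = \sum j Q_j$ and $U_\alpha = e^{i \pi D/k}$. This unitary fixes $a_\alpha + b_\alpha$ and negates $a_\alpha - b_\alpha$. So $U_\alpha a_\alpha = b_\alpha$, and $\| U_\alpha \xi - \xi_\alpha \| \leq 2 k^{-1/2}$. For $v \in S$ the curve $e^{-itD} x(v) e^{itD}$ is an ellipse, so \eqref{speed} gives
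\[ \| U_\alpha^* x(v) U_\alpha - x(v) \| \leq \pi \|v\| / k . \]
By density the hypothesis applies to the net $(U_\alpha)$, and hence $\ip{f(x) U_\alpha \xi}{U_\alpha \xi} \to \tilde f(\mu)$. Since $\| U_\alpha \xi - \xi_\alpha \| \to 0$ we obtain $\tilde f(\mu_\alpha) \to \tilde f(\mu)$, a contradiction.

Now let $\bF = \bR$. Write $c(a + ib) = \left[ \begin{smallmatrix} a & -b \\ b & a \end{smallmatrix} \right]$ and $u = \frac{1}{\sqrt2} \left[ \begin{smallmatrix} 1 \\ -i \end{smallmatrix} \right]$. By \cite[Lemmas 3.7 and 7.3]{BMc}, the formula $f_c(y) = u^* f(c \circ y|_V) u$ defines a nc function on the complex nc state space of the complexification $V_c$, which extends $f$. The map $c$ is an isometric real $*$-homomorphism and $2\kappa = \kappa$, so $f_c$ inherits the hypothesis. By the complex case $f_c$ is a uniform limit of functions $p + iq$, with $p$ and $q$ real polynomials. For $x \in K$ we have $\| f(x) - p(x) \| \leq \| f(x) - p(x) - i q(x) \|$. Thus $f \in C(K)$.
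\end{proof}

{\bf Remark.} Over $\bC$, if one assumes that $f(U_\alpha^* x U_\alpha) \to f(x)$ in norm, the last theorem follows by applying Hadwin's theorem \cite{H78} to sufficiently large direct sums. For bounded $f$, the qualitative part of Theorem \ref{finite} can also be derived from that theorem, by compressing almost commuting operators to finite subsums. The proof above has the advantage of giving the exact distance and the degree of the approximant.

\section{The Distance Formula}\label{SecDist}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $f$ be a nc function on $\Kf$. Assume either that $f$ is uniformly continuous, or that $V$ is finite dimensional. Then for every $n \geq 0$,
\[ E_n(f) = \sup \| Q_{n+1} f(x) Q_0 \| = \sup_\gamma \| \widehat{f \circ \gamma}(n+1) \| . \]
The first supremum is over all $x \in \Kf$ and their Jacobi decompositions of length $n+1$ over $V$. The second is over all ellipses $\gamma$ in $\Kf$ for which $f \circ \gamma$ is continuous; if $f$ is uniformly continuous this means all ellipses in $\Kf$.
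\end{theorem}

\begin{proof}
Call the two suprema $A$ and $B$. Lemma \ref{rotate} with $S = V$ gives $A \leq B$. If $p \in P_n$ and $\gamma$ is an ellipse, then $p \circ \gamma$ is a trigonometric polynomial of degree at most $n$. So $f \circ \gamma$ and $(f-p) \circ \gamma$ have the same $(n+1)$st Fourier coefficient, and $B \leq E_n(f)$. It remains to show that $E_n(f) \leq A$. For finite dimensional $V$ this is Proposition \ref{corner}.

Suppose then that $f$ is uniformly continuous, so that $f \in C(K)$ by Theorem \ref{finite}. We may assume that $E_n(f) > 0$. There is a norm one functional $\varphi$ on $C(K)$ which annihilates $P_n$ and has $\varphi(f) = E_n(f)$. We can write
\[ \varphi(g) = \ip{g(x)\xi}{\eta}, \qquad g \in C(K), \]
for a ucp map $x : V \to B(H)$ and unit vectors $\xi,\eta$. Over $\bC$ this is the standard form of a norm one functional on a $C^*$-algebra. Over $\bR$, first extend $\varphi$ to a real linear functional of norm one on the complexification of $C(K)$. This extension is the real part of a complex linear functional of norm one. Represent the latter, and view its Hilbert space as a real one.

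Lemma \ref{jacobi} gives a Jacobi decomposition of length $n+1$ for $x$ over $V$, with $Q_0 \xi = \xi$ and $Q_{n+1} \eta = \eta$. Given $\epsilon > 0$, choose a polynomial $p$ with $\|f - p\| < \epsilon$, and take $N_0$ from Lemma \ref{compress}. The finite dimensional space $N = \sum_j Q_j (N_0 + \bF \eta)$ contains $N_0$ and $\eta$, and reduces every $Q_j$. So the projections $Q_j|_N$ form a Jacobi decomposition for $x_N \in \Kf$. Therefore
\[ A \geq | \ip{f(x_N) \xi}{\eta} | \geq | \ip{p(x_N)\xi}{\eta} | - \epsilon = | \varphi(p) | - \epsilon \geq E_n(f) - 2 \epsilon . \qedhere \]
\end{proof}

{\bf Remarks.} 1)\ For finite dimensional $V$ we have assumed neither continuity nor boundedness, and the equalities hold in $[0,\infty]$.

\smallskip

2)\ For infinite dimensional $V$ some hypothesis is needed. For the function in Example \ref{leveltwo} and $n = 1$, both suprema vanish although $E_1(f) \geq 1$.

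\subsection{Jackson inequalities}

Let $\omega_f(\delta)$ be the supremum of $\|f(x) - f(y)\|$ over points $x,y$ in a common finite level with $\|x - y\|_{\cb} \leq \delta$. Let $L_f = \sup_{\delta > 0} \omega_f(\delta)/\delta$.

\begin{theorem}\label{jackson}
For $f$ as in Theorem {\rm \ref{main}} and $n \geq 0$, we have
\[ E_n(f) \leq \tfrac12 \, \omega_f(\delta_n) \quad \text{and} \quad E_n(f) \leq \frac{L_f}{n+1}, \qquad \text{where } \delta_n = 2 \sin \frac{\pi}{2n+2} . \]
Over either field, the function $f = f_{n+1}$ of Example {\rm \ref{shift}} gives equality in both, and satisfies $E_n(f) > \frac12 \omega_f(\delta)$ for every $\delta < \delta_n$.
\end{theorem}

\begin{proof}
Put $k = n+1$, and let $\gamma$ be an ellipse as in Theorem \ref{main}. Since $\| \gamma(t) \|_{\cb} = 1$, inequalities \eqref{speed} and \eqref{fourier} give
\[ 2 \sin (kh/2) \, \| \widehat{f \circ \gamma}(k) \| \leq \omega_f ( 2 \sin (h/2) ), \qquad 0 < h \leq \pi/k . \]
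The two inequalities follow from Theorem \ref{main}, by taking $h = \pi/k$ and by letting $h \to 0$.

Now let $f = f_k$. Then $E_n(f) = 1$ by \eqref{fk}. Clearly $\omega_f \leq 2$. Also $L_f \leq k$, since $\| T^k - T'^k \| \leq k \|T - T'\|$ for contractions. So both inequalities are equalities.

Suppose that $\omega_f(\delta) = 2$; we must show that $\delta \geq \delta_n$. Passing to an ultraproduct of Hilbert spaces, we find contractions $T,T'$ and a unit vector $\xi$ with $\|T - T'\| \leq \delta$ and $\| T^k \xi - T'^k \xi \| = 2$. View the Hilbert space as a real one. For $0 \leq j \leq k$ the vectors $a_j = T^j \xi$ and $b_j = T'^j \xi$ have norm one. It follows that $T^* a_{j+1} = a_j$ and $T'^* b_{j+1} = b_j$ for $j < k$. Let $\theta_j \in [0,\pi]$ be the angle between $a_j$ and $b_j$, so that $\theta_0 = 0$ and $\theta_k = \pi$.

Fix $j < k$, and suppose first that $\sin \theta_{j+1} \geq \sin \theta_j$. The component of $T b_j$ along $a_{j+1}$ is $\ip{b_j}{a_j} = \cos \theta_j$, so its orthogonal component has length at most $\sin \theta_j$. For $T' b_j = b_{j+1}$ the corresponding quantities are exactly $\cos \theta_{j+1}$ and $\sin \theta_{j+1}$. Hence
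\begin{align*}
\delta^2 \geq \| T b_j - T' b_j \|^2 &\geq (\cos \theta_{j+1} - \cos \theta_j)^2 + (\sin \theta_{j+1} - \sin \theta_j)^2 \\
&= 4 \sin^2 \frac{\theta_{j+1} - \theta_j}{2} .
\end{align*}
If $\sin \theta_{j+1} < \sin \theta_j$, the same bound follows by comparing $T^* b_{j+1}$ with $T'^* b_{j+1} = b_j$, using components along $a_j$. For some $j$ we have $\theta_{j+1} - \theta_j \geq \pi/k$, and so $\delta \geq \delta_n$.
\end{proof}

\begin{example}
Let $K$ be the nc cube, whose points are $d$-tuples $X = (X_1, \dots, X_d)$ of real or complex selfadjoint contractions. The coordinate functions have norm one, so $\max_j \|X_j - Y_j\|$ is at most the completely bounded distance between $X$ and $Y$. Suppose that a nc function on the finite levels satisfies $\|f(X) - f(Y)\| \leq \max_j \|X_j - Y_j\|$. Then there is a nc polynomial $p$ of degree at most $n$ with $\| f(X) - p(X) \| \leq 1/(n+1)$ for all $X$ of all finite sizes. The number $d$ of variables does not appear in the estimate.
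\end{example}

\subsection{Higher smoothness}

For $r \in \bN$ and $h > 0$, let $\Omega_r(f,h)$ be the supremum of $\| \Delta_h^r (f \circ \gamma)(t) \|$ over all $t$ and all ellipses $\gamma$ in $\Kf$. These moduli determine the polynomial rates of approximation.

\begin{cor}
Let $f \in C(K)$. Then $E_n(f) \leq 2^{-r} \, \Omega_r(f, \pi/(n+1))$ for all $n$ and $r$. For $0 < \alpha < r$ the quantities
\[ \sup_{n \geq 0} \, (n+1)^\alpha E_n(f) \qquad \text{and} \qquad \sup_{h > 0} \, h^{-\alpha} \, \Omega_r(f,h) \]
are equivalent, with constants depending only on $\alpha$ and $r$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{main} and \eqref{fourier}, and it gives one half of the equivalence. The other half is Bernstein's classical argument. Let $M$ be the first supremum. If $M = 0$ then $f$ is constant, so assume that $0 < M < \infty$. For $j \geq 0$ choose $p_j \in P_{2^j - 1}$ with $\|f - p_j\| \leq 2M 2^{-j\alpha}$. Then $p_0$ is constant, and $f = p_0 + \sum_j q_j$, where $q_j = p_{j+1} - p_j$ has norm at most $4M 2^{-j\alpha}$. Along an ellipse, $q_j$ is a trigonometric polynomial of degree less than $2^{j+1}$. Bernstein's inequality, applied to matrix coefficients, gives $\Omega_r(q_j,h) \leq \min(2, 2^{j+1} h)^r \|q_j\|$. Thus
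\[ \Omega_r(f,h) \leq 2^{r+2} M \sum_{j \geq 0} 2^{-j\alpha} \min(1, 2^j h)^r \leq C_{\alpha,r} M h^\alpha . \qedhere \]
\end{proof}

Finally we replace ellipses by line segments. For a function $g$ on a convex set put
\[ d_n(g) = \sup_{x,y} \Big\| \sum_{j=0}^{n+1} (-1)^j \binom{n+1}{j} \, g \Big( x + \frac{j}{n+1} (y - x) \Big) \Big\| . \]
For a function on $\Kf$ we also take the supremum over the levels. Whitney's inequality for the closed unit disc in $\bR^2$ (see \cite{BK,DL}) says that there is a constant $W_n$ such that every continuous complex valued function $g$ on the disc is within $W_n \, d_n(g)$, uniformly, of a polynomial in two real variables of total degree at most $n$.

\begin{cor}
For every compact nc convex set $K$ and every $f \in C(K)$,
\[ 2^{-n-1} \, d_n(f) \leq E_n(f) \leq W_n \, d_n(f) . \]
\end{cor}

\begin{proof}
The first inequality holds because $d_n$ vanishes on $P_n$. For the second, let $\gamma(t) = a + b \cos t + c \sin t$ be an ellipse in $K_m$, and let $\xi,\eta \in \bC^m$ be unit vectors. Since $K_m$ is convex,
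\[ g(s_1,s_2) = \ip{f(a + s_1 b + s_2 c) \xi}{\eta} \]
is a continuous function on the disc, and $d_n(g) \leq d_n(f)$. On the unit circle, a polynomial of degree at most $n$ has zero $(n+1)$st Fourier coefficient. Hence $| \ip{\widehat{f \circ \gamma}(n+1) \xi}{\eta} | \leq W_n \, d_n(f)$, and Theorem \ref{main} completes the proof.
\end{proof}

{\bf Remark.} In particular, an element of $C(K)$ which is a polynomial of degree at most $n$ on every segment lies in the closure of $P_n$. For functions of finitely many unrestricted matrix variables, an exact statement of this kind was obtained by Klep and \v{S}penko \cite{KS} using invariant theory. The corollary is a stable version, valid on every compact nc convex set.

\end{document}
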